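\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}{\smallskip\par\noindent\emph{Proof. }}{\hfill$\Box$\smallskip\par}
\newenvironment{example}{\smallskip\par\noindent\textbf{Example:\ }}{\hfill$\oslash$\smallskip\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\supp}{\mathrm{supp}\,}

\title{Local quasi-equivalence of all Hadamard states\\ of free fields in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

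\begin{document}
\maketitle

\begin{abstract}
We prove that any two Hadamard states of the free scalar field on a globally hyperbolic spacetime are locally quasi-equivalent, whether or not they are quasi-free. The higher $n$-point distributions need not even exist. More generally, a state is locally normal whenever the quasi-free state with the same two-point distribution is. In $D$ dimensions it suffices that the two-point distribution differs from a Hadamard one by an element of $H^s_{loc}$ with $s>(D+1)/2$. This exponent is optimal, and it improves on the known result for adiabatic states even in the quasi-free case. We also prove local quasi-equivalence for all Hadamard states of the Dirac field, and we determine which Hadamard states of the polynomial field algebra come from locally normal states. Examples show that some of them do not, and that the two-point distribution on a region does not control normality up to the boundary of that region.
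\end{abstract}

\section{Introduction}

A quantum field on a curved spacetime has no preferred representation. Haag, Narnhofer and Stein \cite{HNS} proposed that the physical representations should nevertheless become indistinguishable on bounded regions, so that each such region carries a single von Neumann algebra and a single folium of states. For free fields the accepted physical states are the Hadamard states, and one would like to know that they obey this principle.

For \emph{quasi-free} Hadamard states of the scalar field this is a theorem of Verch \cite{Verch1}. There are analogues for the Dirac field \cite{DH} and for quasi-free adiabatic states \cite{LR,JS}. These results rest on criteria for the quasi-equivalence of Gaussian states, such as that of Araki and Yamagami \cite{AY}; see \cite{CCS} for recent work on related questions. The Hadamard condition, however, restricts only the two-point distribution, and it admits a large variety of non-Gaussian states. As far as we know it has remained open whether these lie in the same local folium. The locally covariant state space of \cite{BFV}, for instance, is generated from the quasi-free ones.

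The corresponding question for singularities was answered by Sanders \cite{Sanders}, who showed that the Hadamard condition controls the wave front sets of all $n$-point distributions. His argument has two steps. By positivity, the two-point distribution bounds the action of a field operator on the state vector. By the scalar commutation relations, any field operator can be moved into that position. Smoothness of correlation functions does not by itself give a density matrix, as we will see in section \ref{sec_further}, but there is a loose analogue at the level of the representation. The two-point distribution gives the norms $\|a_k\Omega\|$ for annihilation operators $a_k$. The commutation relations make the modes independent tensor factors, so if these norms are square summable, all but finitely many modes are jointly close to their vacuum.

This last implication is the classical number operator criterion \cite{Chaiken,DDR}, which Glimm and Jaffe \cite{GJ} used in local form for the $\phi^4_2$ vacuum. The difficulty is that the annihilation operators are not local. In fact, a state on a double cone can have exactly the vacuum two-point distribution without being normal there. We therefore pass to a slightly smaller region and exchange the field in that region with an auxiliary field on a compact space. Doubling a system and flipping the copies locally is an idea familiar from the split property \cite{DL}. Here the flip is chosen to mix positive and negative frequencies only by a smoothing operator. The particle number of the auxiliary field can then be computed from the two-point distribution of the original state.

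In section \ref{sec_QFT} we fix our notation and reduce the geometry to that of a compact Riemannian manifold. Section \ref{sec_number} relates particle numbers to normality, and section \ref{sec_ext} constructs the local exchange. The main results are theorems \ref{thm_main} and \ref{thm_iff} in section \ref{sec_main}, where we also show in which sense they are sharp. Section \ref{sec_further} treats the Dirac field and states on the polynomial algebra, and section \ref{sec_appl} gives some applications and open questions.

\section{Free scalar fields and local normality}\label{sec_QFT}

Let $M$ be a globally hyperbolic spacetime of dimension $D=d+1\ge2$ and let $P=\Box+V$, with $V$ smooth and real. The commutator distribution of $P$ defines a symplectic form $\sigma$ on $\mathcal{K}:=C_0^\infty(M,\R)/PC_0^\infty(M,\R)$. The Weyl algebra $\A$ is the $C^*$-algebra generated by unitaries $W(f)$, $f\in\mathcal{K}$, with
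\[
W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g).
\]
For an open set $O\subset M$, the subalgebra $\A(O)$ is generated by the $W(f)$ with $\supp f\subset O$. A state $\omega$ has a GNS-representation $\pi_\omega$ with cyclic vector $\Omega_\omega$.

\begin{definition}
A state $\omega$ on $\A$ \emph{has a two-point distribution} iff each group $t\mapsto\pi_\omega(W(tf))=e^{it\Phi(f)}$ is strongly continuous, $\Omega_\omega$ is in the domain of each $\Phi(f)$, and
$\omega_2(f,g):=\langle\Phi(f)\Omega_\omega,\Phi(g)\Omega_\omega\rangle$
is a distribution. The \emph{associated quasi-free state} is then
$\omega^0(W(f)):=e^{-\omega_2(f,f)/2}$.
We call $\omega$ a \emph{Hadamard state} iff $\omega_2$ is of Hadamard form.
\end{definition}

We use three standard facts \cite{FNW,Radzikowski,SV1,SV2}.
\begin{itemize}
\item[(H1)] The Hadamard form is preserved under restriction to causally convex open sets, and two Hadamard two-point distributions differ by a smooth function.
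\item[(H2)] A two-point distribution that is Hadamard near a Cauchy surface is Hadamard everywhere.
\item[(H3)] The ground state of a massive field on an ultrastatic spacetime is Hadamard.
\end{itemize}
Throughout, $\lambda$ is a fixed quasi-free Hadamard state on $\A$.

\begin{definition}
A state is \emph{normal} on a subalgebra, with respect to a representation $\pi$, iff it is given there by a density matrix in $\pi$. Two representations $\pi,\pi'$ are \emph{quasi-equivalent} on a subalgebra iff $\pi(A)\mapsto\pi'(A)$ extends to an isomorphism of its weak closures.

A state $\omega$ is \emph{locally normal} iff it is normal with respect to $\pi_\lambda$ on $\A(O)$ for every relatively compact $O$. Two states are \emph{locally quasi-equivalent} iff their GNS-representations are quasi-equivalent on all these $\A(O)$.
\end{definition}

We will compare all states with a Fock representation over a closed Riemannian manifold $\Sigma$ of dimension $d$. Let $\Sy$ be the space of smooth real Cauchy data $(q,p)$ on $\Sigma$, with $\sigma((q,p),(q',p'))=\int(qp'-pq')$. For open $U\subset\Sigma$, let $\Sy(U)$ consist of the data with compact support in $U$. The corresponding Weyl algebras are $\W$ and $\W(U)$.

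Put $\eps:=(1-\Delta)^{1/2}$. Its powers are pseudodifferential operators \cite{Seeley}, and it has an orthonormal basis of real eigenfunctions $u_k$, whose eigenvalues $\eps_k\ge1$ grow like $k^{1/d}$. We identify $\Sy$ with $C^\infty(\Sigma,\C)$ by
\begin{equation}\label{eq_kappa}
(q,p)\mapsto 2^{-1/2}\bigl(\eps^{1/2}q+i\eps^{-1/2}p\bigr),
\end{equation}
so that $\sigma=2\,\mathrm{Im}\langle\cdot,\cdot\rangle$. Supports will always refer to $(q,p)$. Let $\h^r$ be the completion of $\Sy$ in the norm $\|\eps^rf\|$, which corresponds to $(q,p)\in H^{r+1/2}\oplus H^{r-1/2}$. An operator is \emph{smoothing} iff it is bounded from $\h^{-r}$ to $\h^r$ for all $r$.

The ground state $\lambda^F$ of $\Box+1$ on $\R\times\Sigma$ has $\lambda^F_2(f,g)=\langle f,g\rangle$. Its GNS-representation $\pi_F$ is the irreducible Fock representation on the Fock space $\F$ over $\h^0$.

The next lemma is a form of the deformation argument of \cite{FNW}.

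\begin{lemma}\label{lem_reduce}
Let $O\subset M$ be open and relatively compact. There are a closed Riemannian manifold $\Sigma$, open sets $U\Subset G\subset\Sigma$, a relatively compact open set $O'\subset M$ and a continuous linear map $\Theta:\Sy(G)\to C_0^\infty(O',\R)$ with the following properties.
\begin{enumerate}
\item $\Theta$ preserves $\sigma$, and the induced embedding $\W(G)\subset\A(O')$ satisfies $\A(O)\subset\W(U)$.
\item For $h\in\mathcal{K}$ and $U_1\Subset G$ there is an $h'\in\Sy(G)$ with $\sigma(h,\Theta f)=\sigma(h',f)$ for all $f\in\Sy(U_1)$.
\item For $r\ge0$, on data supported in a fixed compact subset of $G$, the map $\Theta$ is bounded from $\h^{1/2-r}$ to $H^{-r}(M)$.
\item $\lambda_2(\Theta\,\cdot,\Theta\,\cdot)-\lambda_2^F$ has a smooth kernel on $G\times G$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{BS} we may write $M=\R\times\Sigma_0$ with metric $\beta(dt^2-\gamma_t)$ and Cauchy level surfaces. Choose a complete metric $\gamma$ on $\Sigma_0$ and consider
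\[
\hat\beta\bigl(dt^2-a_1(t)\gamma_t-a_2(t)\gamma\bigr),\qquad \hat\beta>0,\quad a_1,a_2\ge0 .
\]
We take $(\hat\beta,a_1,a_2)=(\beta,1,0)$ for $t\ge0$ and $(1,0,1)$ for $t\le-1$, and we arrange that near every $t$ one of the $a_j$ equals $1$. Near every $t$ the causal cones then lie inside those of $M$ or those of $dt^2-\gamma$, so the level surfaces remain Cauchy. We also deform $V$, so that it is unchanged for $t\ge0$ and equals $1$ for $t\le-1$.

For compactly supported data $f$ at $t=-2$, let $u$ be the solution of the deformed equation and put $\Theta f:=[P,\eta]u$. Here $\eta(t)$ is smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. This gives a symplectic isomorphism from the compactly supported data onto $\mathcal{K}$. Test functions in $O$ correspond to data in a fixed compact set. Choose relatively compact neighbourhoods $U\Subset G$ of this set, and embed a neighbourhood of $\overline G$ isometrically in a closed manifold $\Sigma$, for example by doubling. Item 1 follows, and so does item 2, by cutting off the data of $h$.

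The energy estimates in Sobolev spaces (\cite{Hoermander}, section 23.2) bound $u$ in $C^0(H^{1-r})\cap C^1(H^{-r})$ on bounded time intervals. Hence $\Theta f$ is bounded in $C^0(H^{-r})$ and has support in a fixed compact set. For $r\ge0$ this gives item 3.

Finally, $\lambda_2$ extends from $t>0$ to a Hadamard distribution on the deformed spacetime by (H2). Near $\{-2\}\times G$ that spacetime agrees with $\R\times\Sigma$, so item 4 follows from (H1) and (H3).
\end{proof}

From now on we use $\Theta$ to regard states on $\A$ as states on $\W(G)$.

\section{Particle numbers and the two-point distribution}\label{sec_number}

Let $\nu$ be a state on $\W$ with a two-point distribution. In its GNS-representation the annihilation operator of the $k$th mode is $a_k=\frac12(\Phi(u_k)+i\Phi(iu_k))$. The expected occupation number of this mode is
\begin{equation}\label{eq_nk}
n_k(\nu):=\|a_k\Omega_\nu\|^2=\tfrac14\bigl(\nu_2(u_k,u_k)+\nu_2(iu_k,iu_k)-2\bigr).
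\end{equation}
It depends only on $\nu_2$. The following two lemmas are essentially known (cf.~\cite{Chaiken,DDR,AY}). We include short proofs.

\begin{lemma}\label{lem_finite}
If $\sum_kn_k(\nu)<\infty$, then $\nu$ is given by a density matrix on $\F$.
\end{lemma}
\begin{proof}
By the Stone--von Neumann theorem, the restriction of $\nu$ to the first $k$ modes is a density matrix. Let $\rho_k$ be its tensor product with the vacuum of the remaining modes, and let $\Pi_k$ be the projection onto the vectors in $\F$ with no particles in the modes $j>k$.

For $l>k$ we have
\[
\Tr\rho_l(1-\Pi_k)\le t_k:=\sum_{j>k}n_j(\nu).
\]
The Cauchy--Schwarz inequality gives $\|\rho_l-\Pi_k\rho_l\Pi_k\|_1\le2\sqrt{t_k}$. Since $\rho_k$ is obtained from $\rho_l$ by a partial trace, $\rho_k-\Pi_k\rho_l\Pi_k$ is positive, and its trace is at most $t_k$. Thus $\|\rho_l-\rho_k\|_1\le2\sqrt{t_k}+t_k$, and $\rho_k$ converges to a density matrix $\rho$.

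The states $\nu$ and $\rho$ agree on $W(f)$ when $f$ is a finite combination of modes. For general $f\in\Sy$ the truncated eigenfunction expansions $f_k$ converge to $f$ in $C^\infty$, and
\[
|\nu(W(f))-\nu(W(f_k))|\le\tfrac12|\sigma(f_k,f)|+\nu_2(f-f_k,f-f_k)^{1/2}\to0 .
\]
As $\pi_F(W(f_k))\to\pi_F(W(f))$ strongly, the states agree everywhere.
\end{proof}

\begin{lemma}\label{lem_gauss}
If $\nu$ is quasi-free and is given by a density matrix on $\F$, then $\sum_kn_k(\nu)<\infty$.
\end{lemma}
\begin{proof}
Let $N_k=\sum_{j\le k}a_j^*a_j$, with expectation value $m_k$. By Wick's theorem,
\[
\nu(N_k^2)=m_k^2+m_k+\sum_{i,j\le k}\bigl(|\nu(a_i^*a_j)|^2+|\nu(a_ja_i)|^2\bigr).
\]
The first terms in the sum contribute at most $m_k^2$. The Gram matrix of the vectors $a_j^*\Omega_\nu$, $j\le k$, has norm at most $1+m_k$, so the second terms contribute at most $(1+m_k)m_k$. Hence $\nu(N_k^2)\le5m_k^2$ when $m_k\ge1$.

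By the Paley--Zygmund inequality, $N_k$ then exceeds $m_k/2$ with probability at least $1/20$. The same holds for the total number operator on $\F$, which has a proper probability distribution in any density matrix. Therefore $m_k$ is bounded.
\end{proof}

\section{Extension of local states}\label{sec_ext}

Fix open sets $U\Subset U'\subset G$. We will extend the restriction of a state to $\W(U)$ to all of $\W$, using only its values on $\W(U')$. A plain cut-off of the Cauchy data would in general create infinitely many particles, so it has to be corrected. For a real-linear operator $X$ we write $X=X_l+X_a$ for the decomposition into complex-linear and anti-linear parts.

\begin{lemma}\label{lem_XY}
There are commuting real-linear operators $X,Y$ on $\Sy$, bounded on every $\h^r$, such that
\begin{enumerate}
\item $X^2+Y^2=1$, and both operators are symmetric with respect to $\sigma$, so that $\sigma(Xf,Xg)+\sigma(Yf,Yg)=\sigma(f,g)$;
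\item $Xf=f$ and $Yf=0$ for $f\in\Sy(U)$;
\item all $Xf$ are supported in a fixed compact subset of $U'$;
\item $X_a$ and $Y_a$ are smoothing.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a real $\chi\in C_0^\infty(U')$ with $\chi=1$ near $\overline U$, and a real $\zeta\in C_0^\infty(U'\setminus\overline U)$ with $\zeta=1$ near $\supp d\chi$. Define the real pseudodifferential operators
\[
b_0:=\eps^{-1/2}\chi\,\eps^{1/2},\qquad b:=\chi+\zeta(b_0-\chi)\zeta .
\]
The complete symbol of $b_0-\chi$ vanishes where $\chi$ is locally constant. Hence $b-b_0$ is smoothing. With $^*$ denoting the $L^2$-adjoint, put
\[
B_0(q,p):=\tfrac\pi2(b_0q,b_0^*p),\qquad B(q,p):=\tfrac\pi2(bq,b^*p).
\]
Under the identification (\ref{eq_kappa}), $B_0$ is multiplication by $\frac\pi2\chi$, so it is complex-linear. The difference $B-B_0$ is smoothing. By construction, $\sigma(Bf,g)=\sigma(f,Bg)$, we have $Bf=\frac\pi2f$ for $f\in\Sy(U)$, and every $Bf$ is supported in $\supp\chi\cup\supp\zeta$.

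Now let $X:=\sin B$ and $Y:=\cos B$. The power series converge in norm on every $\h^r$. Items 1 and 2 are immediate, and item 3 holds because $\sin B$ contains a factor $B$ on the left. For an entire function $F(z)=\sum_mc_mz^m$ with real coefficients, the series
\[
F(B)-F(B_0)=\sum_mc_m\sum_{j<m}B^j(B-B_0)B_0^{m-1-j}
\]
converges in the norm of operators from $\h^{-r}$ to $\h^r$. Since $F(B_0)$ is complex-linear, item 4 follows.
\end{proof}

By items 1 and 3, $W(f)\mapsto W(Xf)\otimes W(Yf)$ defines a homomorphism from $\W$ to $\W(U')\otimes\W$. Any state $\omega$ on $\A$ therefore gives a state $\tilde\omega$ on $\W$,
\begin{equation}\label{eq_ext}
\tilde\omega(W(f)):=\omega(W(Xf))\,\lambda^F(W(Yf)).
\end{equation}
By item 2, $\tilde\omega=\omega$ on $\W(U)$.

\begin{proposition}\label{prop_number}
Suppose that $\omega$ has a two-point distribution, and write $\omega_2=\lambda_2^F+w$ on $\Sy(U')$. Then $\tilde\omega$ has a two-point distribution, and
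\begin{equation}\label{eq_number}
n_k(\tilde\omega)=\|X_au_k\|^2+\|Y_au_k\|^2+\tfrac14\sum_{v\in\{u_k,iu_k\}}w(Xv,Xv).
\end{equation}
\end{proposition}
\begin{proof}
The one-point distribution of $\lambda^F$ vanishes, so
\[
\tilde\omega_2(f,f)=\|Xf\|^2+\|Yf\|^2+w(Xf,Xf).
\]
For $u=u_k$ we have $X(iu)=i(X_lu-X_au)$. It follows that
\begin{align*}
\|Xu\|^2+\|X(iu)\|^2&=2\|X_lu\|^2+2\|X_au\|^2,\\
\mathrm{Im}\langle Xu,X(iu)\rangle&=\|X_lu\|^2-\|X_au\|^2,
\end{align*}
and likewise for $Y$. By item 1 of lemma \ref{lem_XY}, the second expressions for $X$ and $Y$ add up to $1$. Substitution in (\ref{eq_nk}) gives the result.
\end{proof}

\begin{proposition}\label{prop_qe}
If $\omega$ has a two-point distribution and $\sum_kn_k(\tilde\omega)<\infty$, then $\pi_\omega$ and $\pi_F$ are quasi-equivalent on $\W(U)$.
\end{proposition}
\begin{proof}
By lemma \ref{lem_finite}, $\omega$ is normal on $\W(U)$ with respect to $\pi_F$. For $h\in\mathcal{K}$, conjugation with $W(h)$ multiplies each Weyl operator in $\W(U)$ by a phase. By item 2 of lemma \ref{lem_reduce}, conjugation with some $W(h')\in\W$ produces the same phases. Hence the vectors $\pi_\omega(W(h))\Omega_\omega$ also define normal states on $\W(U)$. These vectors are total, and the vectors that define normal functionals form a closed subspace. So there is a normal surjective homomorphism
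\[
\alpha:\mathcal{R}:=\pi_F(\W(U))''\to\pi_\omega(\W(U))'',\qquad \alpha\circ\pi_F=\pi_\omega .
\]
Its kernel is $z\mathcal{R}$ for a central projection $z\neq1$ of $\mathcal{R}$.

Given $h=(q,p)\in\Sy$, let $h_1:=(\chi q,\chi p)\in\Sy(U')$. The operators $W(h)$ and $W(h_1)$ induce the same automorphism of $\W(U)$. By normality,
\[
\alpha\circ\mathrm{Ad}\,\pi_F(W(h))=\mathrm{Ad}\,\pi_\omega(W(h_1))\circ\alpha .
\]
The kernel of $\alpha$ is thus invariant under every $\mathrm{Ad}\,\pi_F(W(h))$, so $z$ commutes with $\pi_F(\W)$. Irreducibility gives $z=0$.
\end{proof}

\section{Local quasi-equivalence of Hadamard states}\label{sec_main}

We begin with the estimate of the particle number. Below, $\|\omega_2-\lambda_2\|_s$ is the $H^s(M\times M)$-norm of this difference after multiplication by a fixed test function that equals $1$ on $O'\times O'$.

\begin{lemma}\label{lem_sobolev}
Let $s>(D+1)/2$ and $0\le\delta<s-(D+1)/2$. There is a constant $C$, independent of $\omega$, such that
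\[
\sum_k\eps_k^\delta\,n_k(\tilde\omega)\le C\bigl(1+\|\omega_2-\lambda_2\|_s\bigr).
\]
\end{lemma}
\begin{proof}
The first two terms of (\ref{eq_number}) decay faster than any power of $\eps_k$. By item 4 of lemma \ref{lem_reduce}, so does the contribution of $\lambda_2-\lambda_2^F$ to $w$. It remains to estimate the form
\[
w'(f,g):=(\omega_2-\lambda_2)(\Theta Xf,\Theta Xg).
\]
A compactly supported kernel in $H^s(M\times M)$ lies in the Hilbert tensor product $H^{s/2}\otimes H^{s/2}$, so it is a Hilbert--Schmidt form on $H^{-s/2}$. The map $\Theta X$ is bounded from $\h^{(1-s)/2}$ to $H^{-s/2}$. Hence $w'$ is a Hilbert--Schmidt form on $\h^{(1-s)/2}$.

The vectors $\eps_k^{(s-1)/2}u_k$ and $i\eps_k^{(s-1)/2}u_k$ form a real orthonormal basis of this space. For $v_k=u_k$ or $v_k=iu_k$ we therefore have
\[
\sum_k\eps_k^{2(s-1)}|w'(v_k,v_k)|^2\le C\|\omega_2-\lambda_2\|_s^2 .
\]
The Cauchy--Schwarz inequality finishes the proof, because $2(s-1-\delta)>d$ and so $\sum_k\eps_k^{-2(s-1-\delta)}<\infty$.
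\end{proof}

\begin{theorem}\label{thm_main}
Let $\omega$ be a state on $\A$ with a two-point distribution such that $\omega_2-\lambda_2\in H^s_{loc}(M\times M)$ for some $s>(D+1)/2$. Then $\omega$ and $\lambda$ are locally quasi-equivalent. In particular, any two Hadamard states are locally quasi-equivalent.
\end{theorem}
\begin{proof}
Given $O$, apply lemma \ref{lem_reduce} and take $U'=G$. By lemma \ref{lem_sobolev} and proposition \ref{prop_qe}, both $\pi_\omega$ and $\pi_\lambda$ are quasi-equivalent to $\pi_F$ on $\W(U)$, which contains $\A(O)$. The last statement follows from (H1).
\end{proof}

For $D=4$, an adiabatic state of order $N$ in the sense of Junker and Schrohe satisfies $\omega_2-\lambda_2\in H^s_{loc}$ for all $s<N+\frac32$. They prove local quasi-equivalence for quasi-free states of order $N>\frac52$ \cite{JS}. Theorem \ref{thm_main} gives it for $N>1$, and for all states with such a two-point distribution.

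There is also an exact criterion, which involves no regularity assumption. It reduces the general question to the Gaussian one.

\begin{theorem}\label{thm_iff}
Let $\omega_2$ be the two-point distribution of a state on $\A$. The following are equivalent:
\begin{enumerate}
\item the quasi-free state $\omega^0$ with two-point distribution $\omega_2$ is locally normal;
\item every state with two-point distribution $\omega_2$ is locally normal;
\item every state with two-point distribution $\omega_2$ is locally quasi-equivalent to $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only $1\Rightarrow3$ needs proof. Given $O$, apply lemma \ref{lem_reduce} and choose $U\Subset U'\Subset G$. Lemma \ref{lem_sobolev} and proposition \ref{prop_qe}, applied to $\lambda$ and the pair $U'\Subset G$, show that $\pi_\lambda$ and $\pi_F$ are quasi-equivalent on $\W(U')$. Since $\W(U')\subset\A(O')$, the state $\omega^0$ is given on $\W(U')$ by a density matrix $\rho$ on $\F$.

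Now take $X,Y$ for the pair $U\Subset U'$, and define on $\h^0\oplus\h^0$
\[
S(f,g):=(Xf+Yg,\;Yf-Xg).
\]
By lemma \ref{lem_XY}, $S$ is a bounded symplectic involution whose anti-linear part is Hilbert--Schmidt. Shale's theorem \cite{Shale} states that such a map is implemented by a unitary $T$ on $\F\otimes\F$. Equation (\ref{eq_ext}) becomes
\[
\widetilde{\omega^0}(W(f))=\Tr\bigl[(\rho\otimes|0\rangle\langle0|)\;T\bigl(\pi_F(W(f))\otimes1\bigr)T^*\bigr].
\]
So $\widetilde{\omega^0}$ is given by a density matrix on $\F$. It is also quasi-free, and by lemma \ref{lem_gauss} its expected particle number is finite.

By (\ref{eq_number}), any state $\omega$ with two-point distribution $\omega_2$ has $n_k(\tilde\omega)=n_k(\widetilde{\omega^0})$. Proposition \ref{prop_qe} now shows that $\pi_\omega$ is quasi-equivalent to $\pi_F$, and hence to $\pi_\lambda$, on $\W(U)\supset\A(O)$.
\end{proof}

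The exponent in theorem \ref{thm_main} cannot be improved.

\begin{example}
Let $M=\R\times\Sigma$ with $\Sigma$ closed, $V=1$ and $\lambda=\lambda^F$. Let $\omega$ be the stationary quasi-free state with occupation numbers $n_1=0$ and $n_k=1/(k\log k)$ for $k\ge2$. Then
\[
(\omega_2-\lambda_2)(t,x;t',x')=\sum_kn_k\,\eps_k^{-1}\cos(\eps_k(t-t'))\,u_k(x)u_k(x').
\]
This lies in $H^s_{loc}$ when $\sum_kn_k^2\eps_k^{2s-2}<\infty$. For $s=(D+1)/2$ that sum is comparable to $\sum_k1/(k\log^2k)$, which converges. However, $\sum_kn_k=\infty$. By lemma \ref{lem_gauss}, $\omega$ is not normal on the algebra of the relatively compact region $(-1,1)\times\Sigma$, which is all of $\A$.
\end{example}

The margin between $U$ and $U'$ is also necessary. For quasi-free states, normality on $\A(O)$ depends only on the two-point distribution in $O$. The next example shows that this fails for general states.

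\begin{example}
Let $\lambda$ be the vacuum of the massless field in four-dimensional Minkowski spacetime. Let $O$ be the double cone over a ball in $\{x_1<0\}$ that has the origin on its boundary. We construct a state on $\A(O)$ with two-point distribution $\lambda_2$ which is not normal.

Smear the time-zero field with non-negative test functions $f$, supported in the ball, and $g$, supported in $\{x_1>0\}$. Normalise both to unit variance. Their correlation $c$ is positive. The dilates $f_j(x)=r_j^{-2}f(x/r_j)$ and $g_j(x)=r_j^{-2}g(x/r_j)$ have the same variances and correlation, and they tend weakly to zero in the one-particle space as $r_j\to0$. If $r_j$ decreases fast enough, the Gram--Schmidt orthonormalisation $\hat g_j$ of the $g_j$ satisfies $\|\hat g_j-g_j\|\to0$.

For $h$ supported in $O$ put $\ell_j(h):=\lambda_2(\hat g_j,h)$. This is real by causality. By Bessel's inequality, $\lambda_2':=\lambda_2-\sum_j\ell_j\otimes\ell_j$ is of positive type on $O$, and it has the same anti-symmetric part as $\lambda_2$. So it defines a quasi-free state on $\A(O)$. Shifting the field by $\sum_j\pm\ell_j$, with independent random signs, gives the state
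\[
\omega(W(h)):=e^{-\lambda_2'(h,h)/2}\prod_j\cos\ell_j(h),
\]
whose two-point distribution is $\lambda_2$. For $t=\pi/(2c)$ we have $\omega(W(tf_j))\to0$, because $\ell_j(f_j)\to c$. In the vacuum representation, on the other hand, $W(tf_j)$ converges weakly to $e^{-t^2/2}\cdot1$. Thus $\omega$ is not normal on $\A(O)$. By theorem \ref{thm_main}, applied to the spacetime $O$, it is normal on every region that is relatively compact in $O$.
\end{example}

\section{Two further classes of states}\label{sec_further}

We first consider the free Dirac field on a four-dimensional globally hyperbolic spin spacetime. In the self-dual description its algebra is the Clifford $C^*$-algebra of the real Hilbert space of $L^2$ Cauchy data, with self-adjoint generators satisfying $\Psi(f)^2=\|f\|^2$. Every state has a two-point distribution $\omega(\Psi(f)\Psi(g))$. The facts (H1)--(H3) and the deformation argument remain valid \cite{DH,SV1,SV2}. The following result was known for quasi-free states \cite{DH}.

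\begin{theorem}
Any two Hadamard states of the free Dirac field are locally quasi-equivalent.
\end{theorem}
\begin{proof}
As in lemma \ref{lem_reduce} we reduce to data in $U\Subset G\subset\Sigma$, where $\R\times\Sigma$ is ultrastatic and the mass is positive. The double of a compact spin manifold with boundary is again spin. The ground state $\lambda^F$ is a Fock state. Its orthogonal complex structure $J$ is given by the sign of the Dirac Hamiltonian, and is a pseudodifferential operator of order zero. The one-particle Hamiltonian has smooth eigenvectors $u_k$, with eigenvalues growing like $k^{1/3}$. For a Hadamard state $\omega$, the difference $w=\omega_2-\lambda_2^F$ is smooth on $G\times G$.

With $\chi,\zeta$ as before, for $U'=G$, put
\[
B_0:=\tfrac\pi4(\chi-J\chi J),\qquad B:=\tfrac\pi2\chi+\zeta\bigl(B_0-\tfrac\pi2\chi\bigr)\zeta .
\]
Both operators are symmetric, $B_0$ commutes with $J$, and $B-B_0$ is smoothing. Hence $X=\sin B$ and $Y=\cos B$ have the properties in lemma \ref{lem_XY}, with the real inner product in place of $\sigma$. We define $\tilde\omega$ by composing $\Psi(f)\mapsto\Psi(Xf)\otimes1+1\otimes\Psi(Yf)$ with the state $\omega\otimes\lambda^F$ on the graded tensor product. This product state exists because $\lambda^F$ is even.

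Since $a_k^*a_k=\frac12(1+i\Psi(u_k)\Psi(Ju_k))$, the computation in proposition \ref{prop_number} now gives
\[
n_k(\tilde\omega)=\|X_au_k\|^2+\|Y_au_k\|^2+\tfrac i2\,w(Xu_k,XJu_k).
\]
This is summable. The first $k$ modes generate a full matrix algebra, and the modes together generate a norm dense subalgebra, so the proof of lemma \ref{lem_finite} applies. Thus $\omega$ is normal with respect to $\pi_F$ on the algebra $\mathcal{B}$ of $L^2(U)$.

It remains to adapt proposition \ref{prop_qe}. The full algebra is generated by unitaries $\Psi(h)$, where the unit vector $h$ lies either in $L^2(U)$ or in its orthogonal complement. Those of the first kind belong to $\mathcal{B}$. Those of the second kind induce the grading on $\mathcal{B}$, which is implemented on $\F$. Products of these unitaries applied to $\Omega_\omega$ therefore form a total set of vectors that define normal states on $\mathcal{B}$. This gives the normal homomorphism $\alpha$.

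We may assume that $U$ is either all of $\Sigma$ or has $\overline U\neq G$. In the latter case the grading of $\mathcal{B}$ is also implemented in $\pi_\omega$. In both cases the kernel of $\alpha$ is invariant under both kinds of generators of the irreducible Fock representation, so it is zero. Hence $\pi_\omega$ is quasi-equivalent to $\pi_F$ on $\mathcal{B}$, for every Hadamard state $\omega$.
\end{proof}

We return to the scalar field. Hadamard states are often defined, as in \cite{Sanders}, on the polynomial algebra of the fields $\Phi(f)$, that is, as sequences of $n$-point distributions $\omega_n$ which satisfy positivity, the field equation and the commutation relations. For these there is an obstruction to local normality, which already appears for finitely many degrees of freedom. We show that it is the only one.

\begin{definition}
A state $\omega$ on the polynomial algebra is \emph{strongly positive} iff for every finite-dimensional symplectic subspace $F\subset\mathcal{K}$ we have $\omega(A)\ge0$ whenever $A$ is a polynomial in the $\Phi(f)$, $f\in F$, that acts as a positive operator on Schwartz space in the Schr\"odinger representation.
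\end{definition}

The solution of the quantum moment problem \cite{Woronowicz,Schmuedgen} states that, for each $F$, this condition holds iff $\omega$ is given on these polynomials by a density matrix.

\begin{proposition}
A Hadamard state $\omega$ on the polynomial algebra consists of the $n$-point distributions of a locally normal state on $\A$ if and only if it is strongly positive.
\end{proposition}
\begin{proof}
A locally normal state restricts to a density matrix for each $F$, which proves necessity.

Conversely, for each $F$ choose a density matrix with the given moments, and extend the resulting state to a state $\nu^F$ on $\A$. The subspaces $F$ are directed by inclusion and exhaust $\mathcal{K}$. Let $\nu$ be a weak$^*$ limit point of the net $\nu^F$.

For $f\in F$, the $m$th derivative of $t\mapsto\nu^F(W(tf))$ is bounded by $\omega_{2m}(f^{\otimes2m})^{1/2}$, and at $t=0$ it equals $i^m\omega_m(f^{\otimes m})$. By the Arzel\`a--Ascoli theorem, $t\mapsto\nu(W(tf))$ is smooth and has the same derivatives at $0$. So $\nu$ is regular, all of its moments exist, and they agree with those of $\omega$ on the powers $\Phi(f)^m$. By polarisation and the commutation relations they agree on all polynomials. Thus $\nu$ is a Hadamard state on $\A$, and theorem \ref{thm_main} applies.
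\end{proof}

Strong positivity is not automatic.

\begin{example}
The polynomial $m(x,y)=x^4y^2+x^2y^4-3x^2y^2+1$ is non-negative but is not a sum of squares. There is a linear functional $L$ on $\R[x,y]$ which is non-negative on squares, with $L(1)=1$ and $L(m)<0$ \cite{BCJ}. Choose $f_1,f_2\in\mathcal{K}$ and smooth real solutions $v_1,v_2$ such that $\sigma(f_1,f_2)=0$ and $\int v_if_j=\delta_{ij}$.

Let $\omega^t$ be the composition of $\lambda\otimes L$ with the homomorphism $\Phi\mapsto\Phi+t(xv_1+yv_2)$. This is a state on the polynomial algebra. It is Hadamard, because $\omega^t_2-\lambda_2$ is smooth. As $t\to\infty$,
\[
\omega^t\bigl(m(\Phi(f_1)/t,\Phi(f_2)/t)\bigr)\to L(m)<0 .
\]
For large $t$, no density matrix reproduces $\omega^t$ on a region that contains the supports of $f_1$ and $f_2$.
\end{example}

\section{Applications and outlook}\label{sec_appl}

By theorem \ref{thm_main}, the von Neumann algebra of a relatively compact region is the same in every Hadamard representation, and so is every inclusion of two such algebras. The factoriality, the type III$_1$ property and the split property established for quasi-free Hadamard states in \cite{Verch1,Verch2} therefore hold, for the same regions, in all Hadamard states. Likewise, the state space of \cite{BFV} does not have to be enlarged locally in order to accommodate the non-Gaussian Hadamard states.

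Since the estimate in lemma \ref{lem_sobolev} is uniform, it also turns information on two-point distributions into convergence in norm.

\begin{corollary}
Let $s>(D+1)/2$, and let $\omega^j$ be a sequence of states on $\A$ such that $\omega^j_2-\lambda_2$ is bounded in $H^s_{loc}$. For every relatively compact $O$, the restrictions of the $\omega^j$ to $\A(O)$ form a relatively compact set in the norm topology. If, in addition, $\lambda$ is pure and $\omega^j_2\to\lambda_2$ as distributions, then $\|(\omega^j-\lambda)|_{\A(O)}\|\to0$.
\end{corollary}
\begin{proof}
Take $\delta>0$ in lemma \ref{lem_sobolev}. The density matrices of the states $\widetilde{\omega^j}$ have bounded expectation values for $d\Gamma(\eps^\delta)$. This operator has compact resolvent, so they form a relatively compact set in trace norm. This proves the first statement.

For the second it suffices to show that every weak$^*$ limit point $\nu$ equals $\lambda$. The bound $1-\mathrm{Re}\,\omega^j(W(tf))\le\frac12t^2\omega^j_2(f,f)$ passes to the limit. Hence $\nu$ has a two-point distribution, with $\nu_2(f,f)\le\lambda_2(f,f)$. Purity of $\lambda$ means that
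\[
\lambda_2(f,f)=\sup_{g\neq0}\frac{\sigma(f,g)^2}{4\lambda_2(g,g)}
\]
\cite{KW}. Together with $\sigma(f,g)^2\le4\nu_2(f,f)\nu_2(g,g)$, this gives $\nu_2=\lambda_2$. By a theorem of Kay \cite{Kay}, a pure quasi-free state is the only state with its two-point distribution.
\end{proof}

Some questions remain. We have not treated gauge fields, whose local algebras can have a centre in regions of non-trivial topology, so that the statement itself must be modified. Nor have we treated generalised free fields without an equation of motion, for which the reduction to Cauchy data is not available. On the other hand, sections \ref{sec_number} and \ref{sec_ext} use only the commutation relations of the Cauchy data and not the dynamics. They may therefore be useful for deciding when the time-zero fields of an interacting theory are locally Fock.

\end{document}
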